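\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb,enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\cP}{\mathcal{P}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\kl}{\mathcal{A}_{\mathcal{P}}}
\newcommand{\Pinf}{\mathcal{P}^{\frac{\infty}{2}}}
\newcommand{\bks}{\mathcal{S}^{I\times T(\mathcal{O})}}
\newcommand{\sF}{\mathsf{F}}
\newcommand{\sR}{\mathsf{R}}
\newcommand{\sa}{\mathsf{a}}
\newcommand{\bD}{\boldsymbol{\Delta}}
\newcommand{\IC}{\mathrm{IC}}
\newcommand{\sIC}{\mathsf{IC}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\one}{\mathbf{1}}
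\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\ct}{ct}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\tr}{tr}

\title[Kazhdan-Laumon Category $\mathcal{O}$ and semi-infinite flags]{A short route from Kazhdan-Laumon Category $\mathcal{O}$ to the semi-infinite flag variety}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Morton-Ferguson classified the simple objects of the Kazhdan-Laumon Category $\mathcal{O}$, located its Grothendieck group in Lusztig's periodic module and in the Braverman-Kazhdan Schwartz space, and embedded the category into perverse sheaves on the semi-infinite flag variety. We give a shorter proof of these results. The Grothendieck group is computed from a Gram matrix. The embedding comes from a rigidity lemma, by which the gluing maps can be read off from a single simple object.
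\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Kazhdan and Laumon \cite{KL} built an abelian category by gluing copies of the category of perverse sheaves on the basic affine space of a semisimple group $G$, one for each element of the Weyl group $W$. Polishchuk \cite{P} developed the foundations of this construction. In \cite{MF}, Morton-Ferguson applied it to $B$-equivariant sheaves on $G/B$, obtaining the Kazhdan-Laumon Category $\mathcal{O}$, denoted $\mathcal{A}_B$, and a mixed version $\kl$. He proved four theorems about them, of which the last is the main one and relies on the others. In this paper we reprove all four.

The first describes the simple objects. Write $P(w)\subset W$ for the subgroup generated by the simple reflections $s$ with $ws>w$.

\begin{theorem}\label{thm:1}
The simple objects of $\mathcal{A}_B$, and those of $\kl$ up to Tate twist, are indexed by pairs $(w,P(w)z)$, so there are $\sum_w|P(w)\backslash W|$ of them. The object indexed by $(w,P(w)z)$ has component $\IC_w$ at each $y\in P(w)z$ and component $0$ elsewhere.
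\end{theorem}

The Hecke algebra $\cH_q$ acts on $K_0(\kl)\otimes\C$ by convolution, and $W$ acts through functors $\cF_w$ which permute the components. Both also act on Lusztig's periodic module $M_{d,q}$ \cite{L}. Let $M^0_{d,q}$ be the submodule generated by the $|W|$ alcoves $A_w$ around the origin.

\begin{theorem}\label{thm:2}
There is an isomorphism $\eta:K_0(\kl)\otimes\C\to M^0_{d,q}$ of $\cH_q\otimes\C[W]$-modules with $\eta[j_{e!}\Delta_w]=A_w$ for all $w\in W$.
\end{theorem}

Braverman and Kazhdan \cite{BK} found an isomorphism $\Psi$ from $M_{d,q}$ to the Iwahori invariants $\bks$ of their Schwartz space. Let $\mathcal{S}_0\subset\mathcal{S}$ be generated under Fourier transforms by the lifts of functions from the residue field.

\begin{theorem}\label{thm:3}
The map $\Psi\eta$ is an isomorphism $K_0(\kl)\otimes\C\to\bks_0$ of $\cH_q\otimes\C[W]$-modules. It sends $j_{e!}[\cG]$ to the lift of the Frobenius trace function of $\cG$.
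\end{theorem}

The space $\bks$ is categorified by the category $\Pinf$ of Iwahori-equivariant perverse sheaves on the semi-infinite flag variety \cite{ABBGM}, with functors $\sF_w$ in the role of Fourier transforms. Let $i$ be the inclusion of the stratum indexed by $0$.

\begin{theorem}\label{thm:4}
There is a full subcategory $\tilde\cP\subset\Pinf$ on which $X\mapsto(i^*\sF_yX)_{y\in W}$ defines an equivalence $\tilde\cP\to\kl$. It is compatible with convolution by sheaves on $G/B$ and intertwines $\sF_w$ with $\cF_w$. We have $K_0(\tilde\cP)\otimes\C\cong\bks_0$, and the equivalence categorifies the isomorphism of Theorem \ref{thm:3}. There is a similar equivalence for $\mathcal{A}_B$.
\end{theorem}

The only earlier proof we know is that of \cite{MF}; the recent paper \cite{BM} refers to it for the embedding. That proof obtains Theorems \ref{thm:1} and \ref{thm:2} from Polishchuk's description of the Grothendieck group of a glued category, his theorem on good representations, the periodic canonical basis, and a study of supports in the alcove picture. We use none of these for those two theorems. Instead, one product formula (Lemma \ref{lem:product}) shows that $W$ acts unitarily on $M^0_{d,q}$ and gives the Gram matrix of its generators.

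For Theorem \ref{thm:4}, \cite{MF} passes to a Serre quotient, compares two sets of gluing maps by induction on length, applies a recognition theorem, and returns to $\Pinf$ by an existence theorem for adjoints. We write down the functor directly. The gluing maps agree by Lemma \ref{lem:rigid}, and the inverse functor is a cokernel.

Several ideas are borrowed. From \cite{MF} we keep the functors $i^*\sF_y$, the morphism \eqref{eq:a}, the vanishing step in Theorem \ref{thm:1}, and the use of $\Delta_u$ in Lemma \ref{lem:kernels}. Lemma \ref{lem:braid} is due to J{\o}rgensen, Proskurin and Samo\u{\i}lenko \cite{JPS} for symmetric groups, following Bo\.zejko and Speicher \cite{BS}; we give a shortened form of their proof. It takes the place of \cite[Theorem 11.5.1]{P}. Lemma \ref{lem:product} is the classical factorization of normalized intertwining operators, and our last step is the usual argument with presentations from monadicity theory.

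Our inputs are standard facts about sheaves on $G/B$, the isomorphism $\Psi$, and the properties (F1)--(F3) of $\Pinf$ in Section \ref{sec:background}. All of them are also inputs to \cite{MF}, whose definitions and normalizations we follow.

\section{Preliminaries}

Let $G$ be split, semisimple and simply connected over $\mathbb{F}_q$, with Borel subgroup $B=TU$, simple reflections $S\subset W$, and longest element $w_0$. Let $\Gamma$ be the coroot lattice and $\Gamma^+$ the monoid generated by the simple coroots $\check\alpha_s$. The symbols $H^n$ and $\tau_{\le0}$ refer to the perverse $t$-structure.

\subsection{Sheaves on the flag variety}

Let $\Delta_w$, $\nabla_w$, $\IC_w$ be the $!$-, $*$- and intermediate extensions of the constant sheaf on $BwB/B$, normalized by $[\ell(w)](\frac{\ell(w)}2)$. Put
\[
\delta=\IC_e,\qquad N_w=\nabla_{w^{-1}}(\tfrac{\ell(w)}{2}).
\]
Let $\cP$ be the category of mixed $B$-equivariant perverse sheaves on $G/B$ whose composition factors are twists of the $\IC_w$. Let $\cD$ be the triangulated category it generates, with convolution $*$.

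Let $\cP_s\subset\cP$ be the Serre subcategory generated by the twists of the $\IC_w$ with $ws<w$. Call $K\in\cD$ \emph{negligible} if no twist of $\delta$ is a composition factor of any $H^nK$. We use these standard facts \cite[Chapter 7]{A}.
\begin{enumerate}[label=(H\arabic*)]
\item $N_w*N_y\cong N_{yw}$ when $\ell(yw)=\ell(y)+\ell(w)$, and $\Delta_w$ is inverse to $\nabla_{w^{-1}}$. Convolution with $\nabla_w$ is right $t$-exact, and convolution with $\Delta_w$ is left $t$-exact.
\item There is an exact sequence $0\to\IC_s(\frac12)\to N_s\to\delta\to0$.
\item $H^n(K*\IC_s)\in\cP_s$ for all $K$ and $n$, and $\IC_w*N_s\cong\IC_w1$ if $ws<w$. The negligible objects form a two-sided ideal in $\cD$.
\end{enumerate}

The ring $K_0(\cP)$ is the Hecke algebra $\cH$ over $\mathbb{Z}[v^{\pm1}]$, where $v^{-1}$ acts by $(\frac12)$ and $[\nabla_w]=\tilde T_w$. We write $-\otimes\C$ for specialization at $v=q^{1/2}$. Let $\phi_w$ be right multiplication by $[N_w]$, so that $\phi_{yw}=\phi_y\phi_w$ when lengths add. For $ws>w$ we have
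\begin{equation}\label{eq:phi}
\phi_s[\Delta_w]=(1-v^{-2})[\Delta_w]+v^{-1}[\Delta_{ws}],\qquad
\phi_s[\Delta_{ws}]=v^{-1}[\Delta_w].
\end{equation}

Apart from Theorems \ref{thm:2} and \ref{thm:3} and their consequences for $K_0$, everything below holds verbatim without mixed structures: omit the twists and put $v=1$. This covers $\mathcal{A}_B$.

\subsection{Truncated convolution}

For $K\in\cD$ and a perverse sheaf $X$ on which $\cD$ acts, write $K\odot X=H^0(K*X)$. Suppose that $-*X$ is right $t$-exact and $\cG\in\cP$. Truncation gives a natural morphism
\begin{equation}\label{eq:a}
\sa:(K\odot\cG)\odot X\cong H^0\big(\tau_{\le0}(K*\cG)*X\big)\to H^0(K*\cG*X)\to K\odot(\cG\odot X),
\end{equation}
which is the identity when $X=\delta$.

An exact functor $F$ \emph{commutes with convolution} if there are isomorphisms $F(K\odot X)\cong K\odot FX$, natural in $K$ and $X$ and equal to the identity for $K=\delta$, which carry $\sa$ to $\sa$. Since $K$ may be shifted, this covers every $H^n(K*-)$. We write these isomorphisms as equalities.

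\subsection{A rigidity lemma}

\begin{lemma}\label{lem:rigid}
Let $N$ be a convolution product of objects $N_x$.
\begin{enumerate}
\item $\Hom(N,\delta)$ is one-dimensional, and is spanned by a convolution product of the maps $N_s\to\delta$.
\item If $\epsilon:N_w\to\delta$ is nonzero, then a morphism $f:N\to N_w$ is determined by $\epsilon\circ f$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $N$ as a product of objects $N_s$. By (H2) and (H3), the product of the maps $N_s\to\delta$ has negligible cone. Hence $H^0N\to\delta$ is surjective with negligible kernel, and every map to $\delta$ kills that kernel. Since $N$ lies in degrees $\le0$, this proves (1).

In particular $Z=\ker\epsilon$ is negligible. By (H1) and (H3), $Z*N^{-1}$ is negligible and lies in degrees $\ge0$. So $\Hom(N,Z)=\Hom(\delta,Z*N^{-1})=0$, which proves (2).
\end{proof}

Since $N$ lies in degrees $\le 0$, the lemma applies equally to $H^0N$.

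\section{The periodic Hecke module}

In this section we rewrite Lusztig's operators as matrices of rational functions.

Every alcove is uniquely of the form $A_w+\lambda$ with $w\in W$ and $\lambda\in\Gamma$. Here $A_e$ is the fundamental alcove, and $A_{ws}$ is the reflection of $A_w$ in the hyperplane $\alpha_s=0$. We identify $A_w+\lambda$ with $x^\lambda[\Delta_w]$. The span of the alcoves becomes $\cH[\Gamma]$, and Lusztig's action of the finite Hecke algebra becomes left multiplication.

The periodic module $M_d$ of \cite{L} (see also \cite[\S4]{BK}) lies between $\cH[\Gamma]$ and the module of Laurent series over $\cH$ in the variables $x^{\check\alpha_s}$. We write $\ct$ for the constant term. The group $W$ acts on $M_d$ by $\cH$-linear operators $\theta_w$ satisfying $\theta_w(x^\lambda m)=x^{w\lambda}\theta_w(m)$. On an alcove $A$,
\begin{equation}\label{eq:theta}
\theta_sA=v^{-1}A^0+(1-v^{-2})\sum_{n\ge1}(-v^{-1})^{n-1}A^n.
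\end{equation}
Here $A^0$ is the reflection of $A$ in $\alpha_s=0$, and $A^{n+1}$ is the reflection of $A^n$ in the nearest hyperplane $\alpha_s\in\mathbb{Z}$ above it. We put $M_{d,q}=M_d\otimes\C$. The submodule $M^0_{d,q}$ is the span of the $\theta_zA_w$ for $z,w\in W$.

Define
\[
\phi_s(t)=\phi_s+\frac{(1-v^{-2})\,t}{1-v^{-2}t}\,(1-\phi_s).
\]

\begin{lemma}\label{lem:product}
Let $w=s_1\cdots s_k$ be reduced and put $\beta_j=s_1\cdots s_{j-1}\check\alpha_{s_j}$. For $h\in\cH$,
\[
\theta_wh=\phi_{s_1}(x^{\beta_1})\cdots\phi_{s_k}(x^{\beta_k})\,h.
\]
In particular, $\theta_wh$ is a power series with constant term $\phi_wh$.
\end{lemma}

\begin{proof}
Let $t=x^{\check\alpha_s}$ and $ys>y$. Successive upward reflections of $A_{ys}$ give $A_y$, $tA_{ys}$, $tA_y$, $t^2A_{ys},\dots$. Put $g=(1-v^{-2})t/(1-v^{-2}t)$ and $b=A_{ys}-v^{-1}A_y$. Summing \eqref{eq:theta} gives
\[
\theta_sA_{ys}=v^{-1}A_y+gb,\qquad
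\theta_sA_y=v^{-1}A_{ys}+(1-v^{-2})A_y-v^{-1}gb.
\]
By \eqref{eq:phi}, this says that $\theta_s=\phi_s(t)$ on $\cH$.

Now let $m\in M_d$ be the expansion of a rational function of $x$. Clearing denominators and using $\theta_sx^\lambda=x^{s\lambda}\theta_s$, we get
\begin{equation}\label{eq:rational}
\theta_sm=\phi_s(x^{\check\alpha_s})\,s(m)
\end{equation}
as rational functions, where $s$ acts on the variable $x$. Iterating gives the formula. The last claim holds because each $\beta_j$ is a positive coroot and $\phi_s(0)=\phi_s$.
\end{proof}

\section{The glued category and its simple objects}

In this section we recall the category $\kl$ and prove Theorem \ref{thm:1}.

\subsection{Definitions}

On sheaves coming from $G/B$, the Fourier kernel attached to $s$ can be averaged over $\check\alpha_s(\mathbb{G}_m)$. This replaces the Artin--Schreier sheaf by the $*$-extension of the constant sheaf on $\mathbb{G}_m$ \cite{Lau}. The gluing functor attached to $w$ is therefore $-*N_w$, and the gluing data consists of morphisms
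\[
\mu:N_w*N_y\to N_{yw}
\]
(see \cite[\S6.3]{P} and \cite[\S\S4.2, 7.3]{MF}). We need only that these are unital and associative, and that $\mu:N_s*N_s\to\delta$ is nonzero. They induce
\[
\nu=(\cG\odot\mu)\circ\sa:(\cG\odot N_w)\odot N_y\to\cG\odot N_{yw}.
\]

\begin{defn}
A \emph{tuple} $A$ is a family $(A_y)_{y\in W}$ of objects of $\cP$ with morphisms $\alpha_{y,z}:A_z\odot N_{yz^{-1}}\to A_y$. Tuples form an abelian category, with kernels and cokernels taken componentwise. The category $\kl$ is the full subcategory of tuples with $\alpha_{z,z}=\id$ and
\begin{equation}\label{eq:cocycle}
\alpha_{x,y}\circ(\alpha_{y,z}\odot N_{xy^{-1}})=\alpha_{x,z}\circ\nu
\qquad(x,y,z\in W).
\end{equation}
\end{defn}

The group $W$ acts by $(\cF_wA)_y=A_{yw}$. For $K\in\cD$, the tuple $K\odot A$ has components $K\odot A_y$ and structure maps $(K\odot\alpha_{y,z})\circ\sa$.

The functor $A\mapsto A_z$ on $\kl$ has a left adjoint $j_{z!}$. The object $j_{z!}\cG$ has components $\cG\odot N_{yz^{-1}}$ and structure maps $\nu$. Thus $j_{z!}\cG=\cG\odot j_{z!}\delta$.

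\subsection{Proof of Theorem \ref{thm:1}}

We begin with the formal part, as in \cite[\S1.3]{P}. Let $A$ be simple and let $0\ne\cG\subset A_z$. The map $j_{z!}\cG\to A$ is nonzero, hence surjective. So $A_z=\cG$ is simple, and $\alpha_{y,z}$ is surjective for all $y$.

Conversely, if $L\in\cP$ is simple, then every proper subobject of $j_{z!}L$ has zero $z$-component. So $j_{z!}L$ has a unique simple quotient $j_{z!*}L$, and this is the only simple object with $z$-component $L$. It remains to find the components of $A=j_{z!*}L$ when $L$ is a twist of $\IC_w$.

Suppose $ws>w$, so that $L\notin\cP_s$. By Lemma \ref{lem:rigid}(1), $\mu:N_s*N_s\to\delta$ is a nonzero multiple of the square of $N_s\to\delta$. By (H2) and (H3), the cokernel of $\nu:(L\odot N_s)\odot N_s\to L$ then lies in $\cP_s$, so it is zero. By \eqref{eq:cocycle}, $L$ is a quotient of $A_{sz}\odot N_s$. The kernel of $A_{sz}\odot N_s\to A_{sz}$ lies in $\cP_s$, so $L$ is a composition factor of $A_{sz}$. Hence $A_{sz}\cong L$. Repeating this gives $A_{yz}\cong L$ for all $y\in P(w)$.

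If $y\notin P(w)$, take a reduced factorization $y=y_1sy_2$ with $y_2\in P(w)$ and $ws<w$. Then $A_{yz}$ is a quotient of $A_{y_2z}\odot N_{y_1s}\cong H^0(L*N_s*N_{y_1})$, which is zero by (H3) and (H1). \qed

\section{The Grothendieck group and the periodic module}

In this section we prove Theorem \ref{thm:2} by identifying both sides with the image of one self-adjoint operator.

\subsection{The two sides}

Let $V=\cH\otimes\C$, with the Hermitian inner product for which the $[\Delta_w]$ are orthonormal. By \eqref{eq:phi}, $\phi_s$ is self-adjoint with eigenvalues $1$ and $-q^{-1}$, each of multiplicity $|W|/2$. By (H3), its $(-q^{-1})$-eigenspace $V_s$ is spanned by the $[\IC_w]$ with $ws<w$.

By Theorem \ref{thm:1}, the map $[A]\mapsto([A_y])_y$ identifies $K_0(\kl)\otimes\C$ with the space of $c\in V^W$ for which the coefficient of $[\IC_w]$ in $c_y$ depends only on $P(w)y$. This is the space
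\[
E=\{c\in V^W: c_y-c_{sy}\in V_s\text{ for all }y\in W,\ s\in S\}.
\]
On $E$, the algebra $\cH_q$ acts by left multiplication and $w$ acts by $(c_y)\mapsto(c_{yw})$. The corresponding map on the other side is
\[
\res:M^0_{d,q}\to V^W,\qquad \res(m)=(\ct\theta_ym)_{y\in W}.
\]
It commutes with both actions. We will show that it is an isomorphism onto $E$.

\begin{lemma}\label{lem:braid}
Let $(W,S)$ be a finite Coxeter system. Let $(\tau_s)_{s\in S}$ be self-adjoint operators of norm at most $1$ on a finite-dimensional Hilbert space, satisfying the braid relations. Define $\tau_w$ by reduced words, and let $\Sigma=\sum_w\tau_w$. Then $\im\Sigma=\bigcap_s\im(1+\tau_s)$.
\end{lemma}

\begin{proof}
For $J\subset S$, let $\Sigma_J$ be the sum of the $\tau_w$ over $w\in\langle J\rangle$. Let $\Sigma^J$ be the sum over those $w$ with $ws>w$ for all $s\in J$. Then
\[
\Sigma=\Sigma^J\Sigma_J,\qquad\sum_{J\subset S}(-1)^{|J|}\Sigma^J=\tau_{w_0}.
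\]
Taking adjoints in the first identity with $J=\{s\}$ gives $\im\Sigma\subset\im(1+\tau_s)$.

Conversely, let $c\in\bigcap_s\im(1+\tau_s)$ be orthogonal to $\im\Sigma$. We must show that $c=0$. By induction on $|S|$, for $J\ne S$ we have $c\in\im\Sigma_J$, and so $\Sigma^Jc\in\im\Sigma$. Since $\Sigma^S=1$, the second identity gives $\langle\tau_{w_0}c,c\rangle=\pm\|c\|^2$.

As $\tau_{w_0}=\tau_{w_0s}\tau_s$, it follows that $\|\tau_sc\|=\|c\|$, and so $\tau_s^2c=c$. Then $c-\tau_sc$ lies in both the kernel and the image of $1+\tau_s$, so it is zero. Hence $\Sigma c=|W|c$, which forces $c=0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:2}}

By Lemma \ref{lem:product}, the elements of $M^0_{d,q}$ are power series which converge uniformly on the compact torus $\mathbb{T}=\Hom(\Gamma,U(1))$. Give $M^0_{d,q}$ the inner product of $L^2(\mathbb{T},V)$. Then $\ct$ is the orthogonal projection onto $V$.

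The operator $\phi_s(t)$ acts by $1$ on $V_s^\perp$ and by $(t-q^{-1})/(1-q^{-1}t)$ on $V_s$, so it is unitary for $|t|=1$. By \eqref{eq:rational}, $W$ acts unitarily on $M^0_{d,q}$. The adjoint of $\res$ is therefore
\[
\res^*(c)=\sum_z\theta_{z^{-1}}c_z,
\]
which is surjective by the definition of $M^0_{d,q}$. So $\res$ is injective and has the same image as $\res\res^*$. Lemma \ref{lem:product} gives
\[
(\res\res^*c)_y=\sum_z\phi_{yz^{-1}}c_z.
\]

This is the operator $\Sigma$ of Lemma \ref{lem:braid} for $(\tau_sc)_y=\phi_sc_{sy}$. The kernel of $1+\tau_s$ consists of those $c$ with $c_{sy}=-c_y\in V_s^\perp$ for all $y$. Taking orthogonal complements gives $\bigcap_s\im(1+\tau_s)=E$. Thus $\res$ is an isomorphism onto $E$, and we let $\eta$ be its inverse.

Finally, $\Delta_w*N_y$ is perverse by (H1). So $[j_{e!}\Delta_w]=(\phi_y[\Delta_w])_y=\res(A_w)$. \qed

\medskip
Since $j_{z!}=\cF_{z^{-1}}j_{e!}$, we have also shown that the classes $[j_{z!}\Delta_w]$ span $K_0(\kl)\otimes\C$. As in \cite{MF}, $j_{z!}$ acts on Grothendieck groups through the untruncated gluing functors, that is, by $h\mapsto(\phi_{yz^{-1}}h)_y$. With this convention,
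\begin{equation}\label{eq:eta}
\eta(j_{z!}h)=\theta_{z^{-1}}h\qquad(h\in V).
\end{equation}

\section{The Schwartz space}

In this section we deduce Theorem \ref{thm:3}. Let $k$ be a local field with ring of integers $\mathcal{O}$ and residue field $\mathbb{F}_q$, and let $I\subset G(\mathcal{O})$ be the Iwahori subgroup lifting $B$. The Schwartz space $\mathcal{S}$ of $(G/U)(k)$ carries Fourier transforms $\Phi_w$, which commute with $G(k)$ and normalize the action of $T(\mathcal{O})$. We normalize them as in \cite[\S6]{MF}, using an additive character of conductor one.

By \cite[Lemma 4.3, Corollary 4.6]{BK}, there is an $\cH_q$-linear isomorphism $\Psi:M_{d,q}\to\bks$ such that $\Psi\theta_w=\Phi_w\Psi$ and
\[
\Psi(A_w)=(-q^{-1/2})^{\ell(w)}\chi_{IwU(k)}\qquad(w\in W).
\]
For a function $f$ on $(G/U)(\mathbb{F}_q)$, let $\tilde f$ be its pullback to $(G/U)(\mathcal{O})$, extended by zero. The space $\mathcal{S}_0$ is the span of all the $\Phi_z\tilde f$.

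\begin{proof}[Proof of Theorem \ref{thm:3}]
The trace function of $\Delta_w$, pulled back to $G/U$, is $(-q^{-1/2})^{\ell(w)}\chi_{BwU}$. By linearity, $\Psi[\cG]=\widetilde{\tr\cG}$ for all $\cG\in\cP$. So \eqref{eq:eta} gives
\[
\Psi\eta(j_{z!}[\cG])=\Phi_{z^{-1}}\widetilde{\tr\cG}.
\]
Averaging over $I\times T(\mathcal{O})$ shows that $\bks_0$ is spanned by the $\Phi_z\tilde f$ with $f$ constant on Bruhat cells. This span is $\Psi(M^0_{d,q})$.
\end{proof}

\section{Sheaves on the semi-infinite flag variety}

In this section we prove Theorem \ref{thm:4}.

\subsection{Background}\label{sec:background}

Let $\Pinf$ be the category of finite-length Iwahori-equivariant perverse sheaves on the semi-infinite flag variety, defined in \cite{ABBGM} through Drinfeld's compactification. Like \cite{MF}, we use the mixed version indicated in \cite[\S6.1.8]{ABBGM}, and we take $\cP$ in the same sheaf theory.

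The strata are indexed by $\lambda\in\Gamma$, and the sheaves allowed on each stratum form a copy of $\cP$. Up to twist, the simple objects are the intermediate extensions $\sIC_{w,\lambda}$. We choose signs so that the closure of the stratum $0$ is the union of the strata with $\lambda\in\Gamma^+$. Let $i$ be the open embedding of the stratum $0$ in its closure, and let $\cP^+\subset\Pinf$ consist of the objects supported on this closure. We use the following facts.

\begin{enumerate}[label=(F\arabic*)]
\item \cite[\S\S4.2, 4.4, 6.1]{ABBGM} The functors $K\odot-$ preserve $\Pinf$ and $\cP^+$. The exact functor $i^*:\cP^+\to\cP$ commutes with convolution. The objects $\bD_w=i_!\Delta_w$ lie in $\cP^+$, and $i_!\cG\cong\cG*\bD_e$ for $\cG\in\cP$. (Both \cite{ABBGM} and \cite{MF} write $\boldsymbol\nabla_w$ for $\bD_w$.)
\item \cite[\S6.1.8]{ABBGM} The group $W$ acts on $\Pinf$ by exact functors $\sF_w$. These functors, and the isomorphisms $\sF_y\sF_w\cong\sF_{yw}$, commute with convolution. Moreover $\sF_w\sIC_{e,0}\cong\sIC_{e,0}$.
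\item (\cite[\S6.13]{FFKM}, \cite[\S6.1.8]{ABBGM}.) There is an $\cH$-linear identification $K_0(\Pinf)=M_d$ under which $[\bD_w]=A_w$ and $\sF_w$ acts by $\theta_w$. The class $[\sIC_{w,\lambda}]$ is $x^\lambda$ times a power series with constant term $[\IC_w]$.
\end{enumerate}

Consider the composition factors of an object $X$ with $\lambda$ minimal. Their leading terms cannot cancel, so (F3) gives
\begin{equation}\label{eq:support}
X\in\cP^+\iff[X]\text{ is a power series},\qquad\text{and then }[i^*X]=\ct[X].
\end{equation}

The normalization in (F2) and (F3) is that of \cite[\S7.1]{MF}. It amounts to composing the twisting functors with a translation, so that $\sF_w\sIC_{w_0,\lambda}\cong\sIC_{w_0,w(\lambda-\check\rho)+\check\rho}$, where $\check\rho$ is the half-sum of the positive coroots.

\begin{remark}
The compatibility with convolution in (F2) is treated as evident in \cite{MF}. Here is the reason for it. By \cite[\S\S1.3, 6.1]{ABBGM}, $\Pinf$ is equivalent to a category of graded Hecke eigensheaves $Y$ on the affine Grassmannian. There $K\odot-$ acts on the underlying sheaf, while $\sF_w$ changes only the grading and the eigensheaf structure, so the two commute.

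The equivalence $\mathrm{Conv}$ is a coequalizer of convolutions with the spherical sheaves $\sIC_{w_0,\lambda}$, and these convolutions are $t$-exact \cite[\S5.2]{ABBGM}. Associativity of convolution thus gives maps $\mathrm{Conv}(K[n]\odot Y)\to K[n]\odot\mathrm{Conv}(Y)$, compatible with $\sa$ and with long exact sequences in $Y$. If $Y$ is freely generated by one perverse sheaf, these maps are associativity isomorphisms. Every simple $Y$ is of this form (working on the Grassmannian of the adjoint group), so the five lemma gives the general case.
\end{remark}

\subsection{A functor to the glued category}

Let $\cC$ consist of those $X\in\Pinf$ with $\sF_yX\in\cP^+$ for all $y$. It is a Serre subcategory, stable under convolution and under the $\sF_w$. Put
\[
r_y=i^*\sF_y:\cC\to\cP,\qquad M_z=\sF_{z^{-1}}\bD_e.
\]
The functors $r_y$ are exact and commute with convolution. By (F1) and (F2), $-*M_z$ is right $t$-exact and $\cG\odot M_z=\sF_{z^{-1}}H^0(i_!\cG)$.

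\begin{lemma}\label{lem:kernels}
We have $M_z\in\cC$ and $r_yM_z\cong N_{yz^{-1}}$.
\end{lemma}

\begin{proof}
Let $u=yz^{-1}$. By Lemma \ref{lem:product} and \eqref{eq:support}, $\sF_u\bD_e$ lies in $\cP^+$, and $Q=i^*\sF_u\bD_e$ has class $[N_u]$. The complex $\Delta_u*Q$ is perverse, because $\Delta_u*\bD_e=\bD_u$ is perverse. Its class is $[\Delta_u*N_u]=[\delta(\frac{\ell(u)}2)]$, the class of a simple object. So $\Delta_u*Q\cong\Delta_u*N_u$, and $Q\cong N_u$.
\end{proof}

We have $r_zM_z=\delta$. By the adjunction $(i_!,i^*)$, the functor $r_z$ gives bijections
\begin{equation}\label{eq:adj}
\Hom(\cG\odot M_z,X)\xrightarrow{\ \sim\ }\Hom(\cG,r_zX)\qquad(\cG\in\cP,\ X\in\cC).
\end{equation}
Let $c_{z,X}:r_zX\odot M_z\to X$ be the morphism with $r_z(c_{z,X})=\id$.

\begin{proposition}\label{prop:R}
There is an exact functor $\sR:\cC\to\kl$ with $(\sR X)_y=r_yX$, with natural isomorphisms $\sR(K\odot X)\cong K\odot\sR X$ and $\sR(\cG\odot M_z)\cong j_{z!}\cG$. The latter is the identity on $z$-components.
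\end{proposition}

\begin{proof}
\emph{Step 1: the structure maps.} Let $\one=j_{e!*}\delta$. By Theorem \ref{thm:1} all its components are $\delta$, and by the proof of that theorem its structure maps $\epsilon_{y,z}:N_{yz^{-1}}\to\delta$ are nonzero.

Let $L=\sIC_{e,0}$. By (F2), $L\in\cC$ and we may fix identifications $r_yL=\delta$. The map $p_z=c_{z,L}:M_z\to L$ is nonzero, hence surjective, and so $r_y(p_z)\ne0$. By Lemmas \ref{lem:kernels} and \ref{lem:rigid}, there is a unique identification $r_yM_z=N_{yz^{-1}}$ under which $r_y(p_z)=\epsilon_{y,z}$. Using it, define
\[
\alpha^X_{y,z}=r_y(c_{z,X}):r_zX\odot N_{yz^{-1}}\to r_yX.
\]
This gives an exact functor $\sR$ from $\cC$ to tuples, with $\alpha^X_{z,z}=\id$ and $\sR L=\one$.

\emph{Step 2: convolution.} We have $c_{z,K\odot X}=(K\odot c_{z,X})\circ\sa$ by \eqref{eq:adj}, because $r_z$ sends both sides to the identity of $K\odot r_zX$. Applying $r_y$ gives
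\begin{equation}\label{eq:conv}
\alpha^{K\odot X}_{y,z}=(K\odot\alpha^X_{y,z})\circ\sa.
\end{equation}
This says that $\sR(K\odot X)=K\odot\sR X$.

\emph{Step 3: rigidity.} The tuples $\sR M_z$ and $j_{z!}\delta$ have the same components $N_{yz^{-1}}$. Each has a morphism to $\one$ with components $\epsilon_{y,z}$: for the first it is $\sR(p_z)$, and for the second it comes from adjunction. Hence their structure maps
\[
N_{yz^{-1}}\odot N_{xy^{-1}}\to N_{xz^{-1}}
\]
have the same composite with $\epsilon_{x,z}$, namely $\epsilon_{x,y}\circ(\epsilon_{y,z}\odot N_{xy^{-1}})$. By Lemma \ref{lem:rigid}(2) they are equal. Thus $\sR M_z=j_{z!}\delta$, and Step 2 gives $\sR(\cG\odot M_z)=j_{z!}\cG$.

\emph{Step 4: the gluing condition.} The morphism of tuples $\sR(c_{z,X}):j_{z!}(r_zX)\to\sR X$ is the identity on $z$-components. The identity \eqref{eq:cocycle} for $(x,y,z)$ holds in its source, so it holds in $\sR X$.
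\end{proof}

\begin{proposition}\label{prop:W}
For each $w\in W$ we have $\sR\sF_w\cong\cF_w\sR$.
\end{proposition}

\begin{proof}
The functor $\sR'=\cF_{w^{-1}}\sR\sF_w$ has components $r_{yw^{-1}}\sF_w\cong r_y$. So it is given by a second system of natural maps $\alpha'_{y,z}$ on the $r_yX$, again satisfying \eqref{eq:conv}. By (F2) and Theorem \ref{thm:1}, $\sR'L\cong\one$. After rescaling the isomorphisms $r_{yw^{-1}}\sF_w\cong r_y$, we may assume that $\alpha'=\alpha$ on $L$.

By naturality along $p_z$, the maps $\alpha'_{y,z}$ and $\alpha_{y,z}$ for $M_z$ have the same composite with $\epsilon_{y,z}$. They are equal by Lemma \ref{lem:rigid}(2). By \eqref{eq:conv} they agree on every $\cG\odot M_z$, and by naturality along $c_{z,X}$ they agree on every $X$.
\end{proof}

\subsection{The equivalence}

\begin{defn}
Call an object of $\cC$ \emph{induced} if it has the form $\bigoplus_z\cG_z\odot M_z$ with $\cG_z\in\cP$. Let $\tilde\cP$ be the full subcategory of cokernels of morphisms between induced objects.
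\end{defn}

\begin{proof}[Proof of Theorem \ref{thm:4}]
For $X\in\cC$, consider the map
\[
\sR:\Hom(Y,X)\to\Hom(\sR Y,\sR X).
\]
If $Y=\cG\odot M_z$, then by Proposition \ref{prop:R} this is the bijection \eqref{eq:adj}. So it is bijective for induced $Y$. Since $\sR$ is exact, it is bijective for all $Y\in\tilde\cP$.

Every $A\in\kl$ is a quotient of $\bigoplus_zj_{z!}A_z$, so it is the cokernel of a morphism between two sums of this kind. That morphism is $\sR(f)$ for a morphism $f$ of induced objects, and then $A\cong\sR(\operatorname{coker}f)$. Hence $\sR:\tilde\cP\to\kl$ is an equivalence. Its inverse $\sigma$, viewed as a functor to $\cC$, is left adjoint to $\sR$.

The functors $\sF_w$ preserve induced objects, hence $\tilde\cP$, and they correspond to the $\cF_w$ by Proposition \ref{prop:W}. Proposition \ref{prop:R} gives the compatibility with convolution:
\begin{equation}\label{eq:final}
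\sR\,H^n(K*X)\cong H^n(K*\sR X)\qquad(K\in\cD,\ X\in\tilde\cP,\ n\in\mathbb{Z}),
\end{equation}
where the right side is the tuple $K[n]\odot\sR X$.

Finally, $\Psi\eta\sR$ is an isomorphism $K_0(\tilde\cP)\otimes\C\to\bks_0$ by Theorem \ref{thm:3}. Its source is spanned by the classes of the objects $\sigma(j_{z!}\Delta_w)=\sF_{z^{-1}}\bD_w$. By \eqref{eq:eta} it sends such a class to $\Psi(\theta_{z^{-1}}A_w)$, which is the Schwartz function attached to the sheaf $\sF_{z^{-1}}\bD_w$ by (F3). So $\sigma$ categorifies $\Psi\eta$.
\end{proof}

\begin{remark}
Our $\tilde\cP$ is the subcategory defined in \cite{MF}, which is the image of a right exact, fully faithful functor with $j_{z!}\cG\mapsto\cG\odot M_z$. The intermediate results of \cite{MF} also follow. Since $\sR$ is exact with a fully faithful left adjoint, it induces an equivalence $\cC/\ker\sR\cong\kl$. In particular $\sR(\sIC_{w,0})=j_{e!*}\IC_w$. As $\eta$ is a section of the map induced by $\sR$ on $K_0\otimes\C$, the class $\eta[j_{e!*}\IC_w]$ equals the canonical basis element $[\sIC_{w,0}]$ modulo $K_0(\ker\sR)\otimes\C$, as in \cite[Theorem 5.2]{MF}.
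\end{remark}

\begin{remark}
As in \cite{MF}, the inclusion of the abelian category $\tilde\cP$ in $\cC$ is right exact, with right adjoint $\sigma\sR$. Kernels in $\tilde\cP$ are computed in $\cC$ and then projected by this adjoint, and \eqref{eq:final} says that the same holds for convolution. For $\nabla_w\odot-$ no projection is needed: this functor is right exact and preserves induced objects, so $\sigma(\nabla_w\odot A)\cong\nabla_w\odot\sigma A$.

In general the projection cannot be omitted. For $G=\mathrm{SL}_3$, the complex $\IC_{w_0}*\bD_e$ has class $\prod_{\beta>0}(1-v^{-2}x^\beta)\,[\sIC_{w_0,0}]$ by the stalk formula of \cite{FFKM}. This involves $\sIC_{w_0,\check\rho}$, which is fixed by $W$ and so killed by $\sR$. Spherical sheaves are semisimple once mixed structures are forgotten \cite[\S4.3]{ABBGM}. Hence some $H^n(\IC_{w_0}*\bD_e)$ has a nonzero summand in $\ker\sR$, which no object of $\tilde\cP$ has.
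\end{remark}

\end{document}
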